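# Collisions of flat-top phase waves in a chain of autonomous oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of dispersively coupled limit cycle oscillators carries wide, flat-topped solitary phase waves, the flatons, which in simulations interact without visible radiation. We give a rigorous description, valid for all times, of the collision of any number of wide flatons on the lattice itself. Their height $2\alpha\in(0,\pi)$ need not be small. When their speeds lie at distances of order $\epsilon$ below the kink speed, their edges follow the integrable Volterra chain, and the flatons re-emerge with explicit shifts. The collision is nevertheless inelastic for every $\alpha$. It leaves a wake of height $\epsilon^2$, whose shape we find in closed form. The squared $\ell^2$ norm of the radiation is asymptotic to $\mathcal K\epsilon^3$, with an explicit $\mathcal K>0$.

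> Solitary waves of an integrable system pass through each other and leave nothing behind. Phase waves in a chain of dispersively coupled oscillators appear to do the same, even far from the integrable small-amplitude limit. For the widest waves there is a simple reason. Each consists of two distant fronts, and the motion of distant fronts is integrable to leading order whatever their height. However, this motion does not exactly conserve the energy stored between the fronts. The excess is shed as a faint wake, which we calculate.

## I. Introduction

Rosenau and Pikovsky [1] studied phase waves riding on a twisted state of a conservatively coupled oscillator chain. Using a quasi-continuum, the Gardner equation and numerical iteration, they found solitons, kinks and, just below the kink speed, flatons. Their simulations showed no visible radiation in collisions. Flatons were explored further in continuous models [2] and related lattices [3,4]. Existence theorems are available for wave trains of first-order lattices [5] and for fronts in Fermi–Pasta–Ulam (FPU) chains [6]. The rigorous studies of FPU multi-solitons and kinks in Refs. [7,8] concern small amplitudes.

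In the present paper we determine how clean the collisions of wide flatons are. We prove that the flatons survive, compute their shifts, and obtain the leading term of the radiation, which never vanishes. No continuum approximation, numerical input or spectral hypothesis is used.

Two earlier lines of work are closest to ours. Gorshkov, Ostrovsky, Soustova and Irisov [9] treated wide Gardner solitons, formally, as compounds of kinks obeying the Kac–van Moerbeke (Volterra) system [10]. That picture is theirs, and here it is justified on a lattice. Martel and Merle [11] proved that two nearly equal solitons of the quartic KdV equation collide inelastically, with upper and lower bounds of different orders for the defect. We follow their plan of building an approximate solution with a trailing shelf. Their stability argument uses conservation of momentum, which the lattice lacks. We use instead the exponential weights and Floquet theory of Pego, Weinstein and Friesecke [12,13], together with a lattice identity modeled on Martel's virial identity [14]. The monotonicity and compactness arguments at $t=-\infty$ are adapted from Ref. [15].

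## II. The basic model

The deviations $\theta_n$ of the phase differences from those of the twisted state obey [1]
$$\dot\theta_n=\sin(\alpha-\theta_{n+1})-\sin(\alpha-\theta_{n-1}),\qquad n\in\mathbb Z. \tag{1}$$
We fix $0<\alpha<\pi/2$. The right side is globally Lipschitz on $\ell^2$, with or without an exponential weight, so solutions are global. The sound speed $c_0$, the kink speed $c$ and the decay rate $\kappa>0$ are defined by
$$c_0=2\cos\alpha,\qquad c=\frac{2\sin\alpha}{\alpha},\qquad c_0\sinh\kappa=c\kappa . \tag{2}$$
They satisfy $c_0<c<2$ and $c<c_0\cosh\kappa$.

Let $\chi$ be the indicator of $[-1,1]$ and let $Dh(x)=h(x+1)-h(x-1)=(\chi*h)'(x)$. In terms of $u=\theta-\alpha$ and $x=n-ct$, Eq. (1) becomes
$$u_t=\partial_x\mathcal N(u),\qquad \mathcal N(u)=cu-\chi*\sin u . \tag{3}$$
Put $f(\theta)=\sin(\theta-\alpha)+\sin\alpha$ and $F(\theta)=\int_0^\theta f$. For a bounded Lipschitz weight $\Psi_n=\Psi(n-\ell(t))$, Eq. (1) gives the energy balance
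$$\frac{d}{dt}\sum\Psi_nF(\theta_n)=-\dot\ell\sum\Psi'_nF(\theta_n)+\sum(\Psi_{n+1}-\Psi_n)f(\theta_n)f(\theta_{n+1}). \tag{4}$$
We also use, for smooth $\phi$, the identity
$$\phi(u+v+w)-\phi(u+v)-\phi(u+w)+\phi(u)=vw\int_0^1\!\!\int_0^1\phi''(u+tv+t'w)\,dt\,dt' . \tag{5}$$

We write $\hat h(z)=\int e^{zx}h\,dx$, so that $\hat\chi(z)=2\sinh z/z$. The letters $C$ and $\eta$ denote large and small positive constants. They may change from line to line but never depend on $\epsilon$ or $t$.

## III. Flatons in the Volterra approximation

### A. General features

In Sec. IV we construct an odd increasing kink $U$ with $\mathcal N(U)=0$ and $\alpha-U(x)\sim\beta e^{-\kappa x}$ as $x\to+\infty$. For every large width $d$ we also construct an exact even flaton $\Theta_d\approx U(x+d/2)-U(x-d/2)$. Its speed is $\lambda=c-\omega(d)$, where $\omega$ is decreasing and
$$\omega(d)\sim\Gamma e^{-\kappa d},\qquad \Gamma=\frac{\beta^2\cos\alpha\,(c_0\cosh\kappa-c)}{2\alpha\sin\alpha}. \tag{6}$$
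We write $\Theta^\lambda$ for the flaton of speed $\lambda$.

A train of $N$ flatons has edges $x_1<\dots<x_{2N}$ and gaps $d_j=x_{j+1}-x_j$. By the symmetry $u\to-u$, each gap resembles either a flaton or an inverted flaton. This suggests the law, to be justified in Sec. V,
$$\dot x_j=G_j:=-\omega_{j-1}-\omega_j,\qquad \omega_j=\omega(d_j),\quad \omega_0=\omega_{2N}=0 . \tag{7}$$
Set $L=\log(\Gamma/\epsilon)$, $\tau=\kappa\epsilon t$ and $\xi_j=\kappa x_j-jL$. To leading order, (7) is then the Kac–van Moerbeke system
$$\xi_j'=-A_{j-1}-A_j,\qquad A_j=e^{\xi_j-\xi_{j+1}},\quad A_0=A_{2N}=0 . \tag{8}$$
In the variables $z_k=(\xi_{2k-1}+\xi_{2k})/2$ and $p_k=\log A_{2k-1}$ it reads
$$z_k'=-e^{p_k}-\tfrac12(A_{2k-2}+A_{2k}),\qquad p_k'=A_{2k}-A_{2k-2},\qquad A_{2k}=e^{z_k-z_{k+1}-(p_k+p_{k+1})/2}. \tag{9}$$

Its solution is classical [10,16]. Take $0<s_1<\dots<s_N$ and $w_i=w_i(0)e^{s_i\tau}>0$. For $I\subset\{1,\dots,N\}$ let $\Delta_I$ be the Vandermonde determinant of the $s_i$, $i\in I$. Then $\xi^0_j=\log(H_{j-2}/H_j)$ solves (8), where $H_{-1}=H_0=1$ and
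$$H_{2m-1}=\sum_{|I|=m}\Delta_I^2\prod_{i\in I}w_i,\qquad H_{2m}=\sum_{|I|=m}\Delta_I^2\prod_{i\in I}s_iw_i .$$
We mark all quantities of this solution by the superscript $0$. One term dominates each sum as $\tau\to\pm\infty$. With $k'=N+1-k$ we therefore have, exponentially fast,
$$\begin{aligned}&p^0_k\to\log s_k, && z^0_k+s_k\tau\to b_k &&(\tau\to-\infty),\\ &p^0_{k'}\to\log s_k, && z^0_{k'}+s_k\tau\to b_k-2\sum_{i\ne k}\operatorname{sgn}(i-k)\log|s_i-s_k| &&(\tau\to+\infty).\end{aligned} \tag{10}$$
The constants $b_k=-\log w_k(0)-\frac12\log s_k-2\sum_{i<k}\log(s_k-s_i)$ can be prescribed at will.

### B. The collision law

Define
$$\Phi(\tau)=\sum_{j=1}^{2N-2}A^0_jA^0_{j+1}\log\frac{A^0_j}{A^0_{j+1}}=\frac{d}{d\tau}\sum_{j=1}^{2N-1}A^0_j\log A^0_j ,$$
$$C_\alpha=\frac{4\alpha\,(1-\cos^2\alpha\cosh\kappa)}{\cos\alpha\,(c-c_0)^2(c_0\cosh\kappa-c)},\qquad \mathcal K=\frac{(c-c_0)C_\alpha^2}{\kappa}\int_{-\infty}^{\infty}\Phi^2\,d\tau . \tag{11}$$
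The incoming speeds and positions, and an observation point $X$ behind the train, are
$$\lambda_k=c-\epsilon s_k,\qquad \kappa y_k=(2k-\tfrac12)L+b_k,\qquad X(t)=-C_1\big(L+\sqrt{1+\tau^2}\big), \tag{12}$$
where $C_1$ is a fixed, sufficiently large constant.

**Theorem.** *Let $0<\alpha<\pi/2$ and $N\ge2$, and let $(s,b)$ range over a compact subset of $\{0<s_1<\dots<s_N\}\times\mathbb R^N$. There is $\eta>0$ such that, for all small $\epsilon$, Eq. (1) has a solution with*
$$\Big\|\theta_n(t)-\sum_k\Theta^{\lambda_k}(n-\lambda_kt-y_k)\Big\|_{\ell^2}\to0\qquad(t\to-\infty). \tag{13}$$
*Every solution satisfying (13) has the following properties.*

*1) There are edges $x_j(t)$ such that, for all $n$ and $t$,*
$$\theta_n=\sum_j(-1)^{j-1}U(n-ct-x_j)+O(\epsilon),\qquad|\kappa x_j-jL-\xi_j^0(\tau)|\le C\epsilon^\eta(1+|\tau|).$$

*2) The flatons re-emerge. There are speeds $\lambda_k^+=\lambda_k+O(\epsilon^{1+\eta})$ and positions*
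$$y_k^+=y_k+\frac2\kappa\sum_{i\ne k}\operatorname{sgn}(\lambda_k-\lambda_i)\log\frac{\Gamma}{|\lambda_k-\lambda_i|}+O(\epsilon^\eta) \tag{14}$$
*such that $\theta_n^{\rm rad}=\theta_n-\sum_k\Theta^{\lambda_k^+}(n-\lambda_k^+t-y_k^+)$ tends to zero in $\ell^2(n\ge ct+X)$ as $t\to+\infty$.*

*3) A wake is emitted. For all $t$ and $|n-ct-X|\le2$,*
$$\theta_n(t)=\epsilon^2C_\alpha\Phi(\tau)+O(\epsilon^{2+\eta}e^{-\eta|\tau|}). \tag{15}$$

*4) The collision is inelastic. We have $\mathcal K>0$ and, for all sufficiently large $t$,*
$$\|\theta^{\rm rad}(t)\|^2_{\ell^2}=\mathcal K\epsilon^3+O(\epsilon^{3+\eta}). \tag{16}$$

For $N=2$, shifts of $n$ and $t$ bring any pair of incoming positions to the form (12) with bounded $b$. The theorem then covers every collision at the given speeds.

We first check that $\mathcal K>0$. Grouping the terms of $\Phi$ gives
$$\Phi=\sum_{k=1}^{N-1}A^0_{2k}\big[(A^0_{2k-1}-A^0_{2k+1})\log(1/A^0_{2k})+O(1)\big],$$
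which is positive for large $\tau$ by (10).

It remains to show that $\cosh\kappa<\sec^2\alpha$. Define $\kappa_1>0$ by $\cosh\kappa_1=\sec^2\alpha$, so that $\sinh\kappa_1=\tan\alpha\sqrt{1+\sec^2\alpha}$. The function $\alpha\sqrt{1+\sec^2\alpha}-\kappa_1$ vanishes at $\alpha=0$, and its derivative is
$$\frac{\tan\alpha\,(\alpha\sec^2\alpha-\tan\alpha)}{\sqrt{1+\sec^2\alpha}}>0 .$$
Hence $\sinh\kappa_1/\kappa_1>\tan\alpha/\alpha=\sinh\kappa/\kappa$. Thus $\kappa<\kappa_1$ and $C_\alpha>0$.

## IV. Traveling waves on the chain

### A. Kinks

We need a comparison principle. Let $h\ge0$ be bounded and let $0<\nu<\kappa$. Suppose that $ch\le\chi*(ph)+Ce^{-\nu x}$ for large $x$, where $p\to\cos\alpha$ at $+\infty$. Then $h=O(e^{-\nu x})$. To see this, choose $\bar p>\cos\alpha$ with $\bar p\hat\chi(\nu)<c$. For large $C'$, the number $m=\sup(h-C'e^{-\nu x})_+$ satisfies $cm\le2\bar pm$, so $m=0$. The mirror statement holds at $-\infty$.

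**Lemma 1.** *There is a smooth odd $U$ with $\mathcal N(U)=0$, $U'>0$ and*
$$\alpha-U(x)=\beta e^{-\kappa x}\big(1+O(e^{-\eta x})\big)\quad(x\to+\infty),\qquad\beta>0. \tag{17}$$
*All its derivatives are $O(e^{-\kappa|x|})$. With $q=\cos U$,*
$$c\int(q-\cos\alpha)U'e^{\kappa x}dx=\beta\cos\alpha\,(c_0\cosh\kappa-c). \tag{18}$$
*If a bounded complex $h\not\equiv0$ solves $ch=s\,\chi*(qh)$ with $-1\le s\le1$, then $s=1$ and $h$ is a multiple of $U'$.*

*Proof.* We use the iteration $h\mapsto c^{-1}\chi*\sin h$ of Ref. [1]. It preserves odd nondecreasing functions bounded by $\alpha$. For odd $h$ and $x>0$ we have $\chi*h=\int_{|x-1|}^{x+1}h$, so the iteration also preserves order on $x>0$. The iterates of $\alpha\operatorname{sgn}x$ therefore decrease there.

They stay above the function equal to $\delta\sin kx$ on $|x|\le\pi/k$ and to zero elsewhere. Indeed, this function is a subsolution when $k$ and $\delta$ are so small that $2(1-\delta^2)\sin k/k>c$. The limit $U$ is thus a nonzero monotone solution, and it is smooth by the equation. Its limit at $+\infty$ solves $cu=2\sin u$, so it equals $\alpha$. Finally, $cU'=\chi*(qU')$ shows that a zero of $U'$ would spread over the whole line.

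By comparison, $U'$ decays at every rate below $\kappa$. So do the higher derivatives, since $cU'=D\sin U$. Now
$$(c-\hat\chi\cos\alpha)\,\widehat{U'}=\hat\chi\;\widehat{(q-\cos\alpha)U'} .$$
The right side is analytic for $|\operatorname{Re}z|<2\kappa$ and decays rapidly on vertical lines. For $|\operatorname{Re}z|\le\kappa$ and $z\ne\pm\kappa$ we have $|\hat\chi(z)|<\hat\chi(\kappa)=c/\cos\alpha$. Also $\hat\chi\to0$ along vertical lines. We may therefore move the inversion contour just past the simple pole $z=\kappa$. This gives (17), and the residue gives (18). Since $q>\cos\alpha$, we get $\beta>0$.

For the last claim, multiply $c|h|\le|s|\,\chi*(q|h|)$ by $qU'$ and integrate. As $\chi*(qU')=cU'$, we find $|s|=1$, with equality everywhere. Then $h$ has no zeros and has constant argument, which forces $s=1$. The solution $h-h(0)U'/U'(0)$ has a zero, so it vanishes identically. ∎

### B. Small perturbations of a kink

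Fix $0<a<\kappa$, and at time $t$ use the norm
$$\|v\|^2=\sum_ne^{2a(n-ct)}|v_n|^2 .$$
Functions of $x$ are identified with their samples at $x=n-ct$.

**Lemma 2.** *There is $\gamma_0>0$ such that every solution of $\dot v=-D(qv)$ satisfies*
$$\operatorname{dist}\big(v(t),\operatorname{span}U'\big)\le Ce^{-\gamma_0(t-t')}\|v(t')\|,\qquad t\ge t'. \tag{19}$$

*Proof.* Consider the family $\dot v=-sD(qv)$, $0\le s\le1$, with period maps $\mathcal M_s:v_n(0)\mapsto v_{n+1}(1/c)$. These are norm continuous in $s$. If $q$ is replaced by $\cos\alpha$, then
$$\frac{d}{dt}\|v\|\le(c_0\sinh a-ca)\|v\|,$$
and the coefficient is negative. By Duhamel's formula, the replacement changes $\mathcal M_s$ by a compact operator. So the spectrum of $\mathcal M_s$ on and outside the unit circle consists of isolated eigenvalues of finite multiplicity. Moreover $\|\mathcal M_0\|=e^{-a}<1$.

Suppose that $s>0$ and $e^{i\vartheta}$ is an eigenvalue, with $\vartheta$ real. Then $v_n=e^{i\vartheta n}y(n-ct)$ with $e^{ax}y\in L^2$, and
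$$\big[cz-sc_0\sinh(z-i\vartheta)\big]\hat y=2s\sinh(z-i\vartheta)\,\widehat{(q-\cos\alpha)y}.$$
The right side is analytic, and square integrable on vertical lines, for $|\operatorname{Re}z-a|<\kappa$. The bracket has nonzero real part for $0<|\operatorname{Re}z|<\kappa$. On the imaginary axis it has exactly one zero $z=-ik$. This zero is simple and satisfies $ck=sc_0\sin(k+\vartheta)$. Moving the contour gives $y=O(e^{-ax})$ at $+\infty$, and $y=y_0e^{ikx}+O(e^{\eta x})$ at $-\infty$.

If $e^{i\vartheta}=\pm1$, one integration gives $cy=\pm s\,\chi*(qy)$. By Lemma 1, $s=1$, the eigenvalue is $1$, and $y\propto U'$.

Now let $\sin\vartheta\ne0$. Then $k\ne0$ and $\sin k_1\neq0$, where $k_1=k+\vartheta$. Introduce
$$P_n=\sum_{j\ge0}v_{n+1+2j}=e^{i\vartheta n}P(n-ct),\qquad v=-DP,\qquad\dot P=sqv=-sqDP .$$
From $cP'=-sqy$ we get $P(x)=P_*e^{ikx}+\text{const}+O(e^{\eta x})$ at $-\infty$. The constant vanishes, because $v=-DP$ and $\sin\vartheta\ne0$. Next,
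$$\frac{d}{dt}\operatorname{Im}(\bar P_nP_{n+1})=j_n-j_{n+1},\qquad j_n=sq_n\operatorname{Im}(\bar P_{n-1}P_{n+1}).$$
Both the density and the flux depend only on $x=n-ct$ and vanish at $+\infty$. Hence $c\operatorname{Im}(\bar P_nP_{n+1})=\int_x^{x+1}j$. Letting $x\to-\infty$ yields
$$|P_*|^2\sin k_1\,(c-sc_0\cos k_1)=0 .$$
So $P_*=0$, and $P$ decays exponentially at both ends. Summation by parts and $cU'=D\sin U$ now give
$$\frac{d}{dt}\sum\tan U_n|P_n|^2=-s\sum(\sin U_{n+1}-\sin U_n)|P_{n+1}-P_n|^2-c\sum(1-s+\tan^2U_n)U_n'|P_n|^2. \tag{20}$$
The sum on the left is periodic in time, and both terms on the right are nonpositive. Therefore $P=0$, a contradiction.

No eigenvalue meets the unit circle for $s<1$, so the spectrum stays inside it. An isolated eigenvalue of $\mathcal M_1$ outside the circle would persist for $s<1$, so there is none. Finally, the bounded functional $\sum(\sin U_n+\sin\alpha)v_n$ is conserved when $s=1$ and is positive on $U'$. On its kernel $\mathcal M_1$ has spectral radius less than one, which proves (19). ∎

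### C. Flatons

From now on $\nu=0.9\kappa$. For $x_1<\dots<x_M$, put $U_j=U(x-x_j)$ and $\sigma_j=(-1)^{j-1}$. Let $S=\sum\sigma_jU_j-\alpha$ if $M$ is even, and $S=U_1$ if $M=1$. Let $\mathcal Y$ be the space of continuous functions with finite norm $\sup|Z|/\varpi$, where $\varpi=\min(1,e^{-\nu(x-x_M)})$.

**Lemma 3.** *If all gaps are large, the system*
$$cZ-\chi*(Z\cos S)+\sum_jg_j\sigma_j(U_j-\alpha)=h,\qquad\int ZU_j'\,dx=h_j \tag{21}$$
*defines an isomorphism $(Z,g)\mapsto(h,h_1,\dots,h_M)$ of $\mathcal Y\times\mathbb R^M$. Its inverse is bounded uniformly in the gaps.*

*Proof.* Since $\chi*\varpi\le\hat\chi(\nu)\varpi$, the operator $c-\cos\alpha\,\chi*$ is uniformly invertible on $\mathcal Y$. The remaining terms are compact, so the index is zero and an a priori bound suffices.

Suppose the bound fails. Then there is a sequence with $\|Z\|_{\mathcal Y}+|g|=1$, with gaps tending to infinity and right sides tending to zero. Along a subsequence $g$ converges and, by the equation, each $Z(\cdot+x_j)$ converges locally uniformly. The limit $Z^j$ is bounded and solves
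$$cZ^j-\chi*(qZ^j)+g_j\sigma_j(U-\alpha)-2\alpha\sum_{i>j}g_i\sigma_i=0,\qquad\int Z^jU'=0 .$$
Integrating against $qU'$ for $j=M,\dots,1$ in turn gives $g=0$. Lemma 1 then gives $Z^j=0$. Hence $(\cos S-\cos\alpha)Z\to0$ in $\mathcal Y$, so $Z\to0$ in $\mathcal Y$, a contradiction. ∎

Now take $M=2$ and $x_2=-x_1=d/2$. Put $E(u)=\cos\alpha-\cos u$.

**Lemma 4.** *For large $d$ there is an even solitary wave $\Theta_d=U_1-U_2+r$ of speed $c-\omega(d)$. The function $r$, and each of its derivatives in $x$ and $d$, is bounded by $Ce^{-\kappa d}e^{-\nu(|x|-d/2)_+}$. With $\mathcal E(d)=\int E(\Theta_d-\alpha)\,dx$,*
$$\omega=\Gamma e^{-\kappa d}\big(1+O(e^{-\eta d})\big),\qquad\omega'=-\kappa\omega\big(1+O(e^{-\eta d})\big), \tag{22}$$
$$\mathcal E'(d)=\omega\big[-C_\alpha(c-c_0)\sin\alpha\,\log\omega+\text{const}+O(e^{-\eta d})\big]. \tag{23}$$

*Proof.* The wave equation $\mathcal N(\Theta_d-\alpha)=\omega\Theta_d$ is
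$$cr-\chi*(r\cos S)-\omega(U_1-U_2)=\chi*h_d+\omega r+\chi*\big[\sin(S+r)-\sin S-r\cos S\big], \tag{24}$$
where $h_d=\sin S-\sin U_1+\sin U_2+\sin\alpha$. We impose $\int rU_j'=0$. Write $\delta_1=\alpha-U_1$ and $\delta_2=\alpha+U_2$, so that $S=\alpha-\delta_1-\delta_2$. By (5), $h_d$ and its derivatives are $O(e^{-\kappa d})$ in $\mathcal Y$.

The left side of (24) is the operator (21) with $g_1=g_2=-\omega$. Its restriction to even functions and $g_1=g_2$ still has index zero, so it is uniformly invertible. The contraction principle gives a locally unique even solution, smooth in $d$. Differentiating (24) gives the bounds on $r$, and shows that all derivatives of $\omega$ are $O(e^{-\kappa d})$.

For $x\ge0$ put $y=x-d/2$. Then $h_d=-\delta_1(\cos U_2-\cos\alpha)+O(\delta_1^2\delta_2)$, and (17) gives
$$e^{\kappa d}h_d=h_*(y)+O(e^{-\eta d})\varpi,\qquad h_*(y)=-\beta e^{-\kappa y}\big(q(y)-\cos\alpha\big).$$
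By Lemma 3 with $M=1$, we can solve
$$cr_*-\chi*(qr_*)+\Gamma_*(U-\alpha)=\chi*h_*,\qquad\int r_*U'=0 .$$
Integration against $qU'$ and (18) show that $\Gamma_*=\Gamma$. As $y\to-\infty$, $h_*$ tends exponentially to $-\beta^2\sin\alpha$. By comparison, $r_*$ tends exponentially to
$$r_\infty=\frac{2\alpha\Gamma-2\beta^2\sin\alpha}{c-c_0}.$$
Consequently the pair $(r_*(|x|-d/2),\Gamma)$ solves the linear part of (24), multiplied by $e^{\kappa d}$, and its constraints up to $O(e^{-\eta d})$. By Lemma 3, this pair equals $e^{\kappa d}(r,\omega)$ to the same accuracy.

In the same way, for $x\ge0$,
$$e^{\kappa d}\big[E(S+r)-E(U_1)-E(U_2)\big]=\beta e^{-\kappa y}\big(\sin\alpha+\sin U(y)\big)-r_*(y)\sin U(y)+O(e^{-\eta d})\varpi .$$
The main term decays exponentially as $y\to+\infty$. As $y\to-\infty$ it tends exponentially to
$$\mathcal E_1=\beta^2\cos\alpha+r_\infty\sin\alpha=\frac{2\beta^2(\cos^2\alpha\cosh\kappa-1)}{c-c_0}=-\Gamma C_\alpha(c-c_0)\sin\alpha. \tag{25}$$
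Integration gives
$$\mathcal E(d)=2\int E(U)\,dx+e^{-\kappa d}\big[\mathcal E_1d+\text{const}+O(e^{-\eta d})\big].$$
The remainders in this bracket and in $e^{\kappa d}\omega=\Gamma+O(e^{-\eta d})$ have second derivatives $O(d)$. By interpolation on unit intervals, their first derivatives are exponentially small too. This proves (22) and (23). ∎

The logarithm in (23) is the source of the radiation.

## V. Interaction of flatons

### A. An approximate solution

We parametrize the $2N$ edges by
$$p_k=\log(\omega_{2k-1}/\epsilon),\qquad z_k=\tfrac\kappa2(x_{2k-1}+x_{2k})-(2k-\tfrac12)L .$$
With $\gamma=\min_k(s_{k+1}-s_k)$, we work in the convex region
$$|p_k-p_k^0(\tau)|\le1,\qquad|z_k-z_k^0(\tau)|\le\tfrac\gamma4(1+|\tau|). \tag{26}$$
Define $A_j(z,p)$ as in (9), with $A_{2k-1}=e^{p_k}$. By (10) and (22),
$$\omega_j=\epsilon A_j\big(1+O(\epsilon^\eta)\big),\quad C^{-1}\le A_{2k-1}\le C,\quad A_{2k}\le Ce^{-\gamma|\tau|/2},\quad|x_j|\le C(L+|\tau|). \tag{27}$$
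Put $\mu=\epsilon^{1.7}e^{-0.4\gamma|\tau|}$. One of any two adjacent gaps has even index, so
$$\mu_0:=\sum_je^{-\nu(d_j+d_{j+1})}\le C\epsilon^{1.8}e^{-0.45\gamma|\tau|},\qquad\mu_0(L+|\tau|)\le C\mu .$$
Choose $C_1\ge1$ in (12) so large that $|x_j|\le|X|$ and $e^{-\nu(x_1-X)}\le C\epsilon^2\mu$. We write $O_*(\epsilon^p)$ for $O(\epsilon^pe^{-\eta|\tau|})$, and $\partial_j$ for $\partial/\partial x_j$.

Let $r_j$ be the function $r$ of Lemma 4 for the edges $x_j$ and $x_{j+1}$. Then $B_j=\sigma_j(U_j-U_{j+1}+r_j-\alpha)$ and $K_j=\sigma_jU_j$ are exact waves: $\partial_x\mathcal N(B_j)=\omega_jB_j'$ and $\mathcal N(K_j)=0$. Our first approximation is
$$W=S+\sum_j\sigma_jr_j=\sum_{j=1}^{2N-1}B_j-\sum_{j=2}^{2N-1}K_j . \tag{28}$$
Note that $W+\alpha$ is a sum of $N$ exact flatons minus $\sum_kr_{2k}$.

For smooth $\phi$, let $\Delta_\phi=\phi(W)-\sum\phi(B_j)+\sum\phi(K_j)$, with the ranges of summation as in (28). We claim that
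$$|\Delta_\phi|+|\partial_j\Delta_\phi|\le C\mu_0\,e^{-\nu\operatorname{dist}(x,[x_1,x_{2N}])}. \tag{29}$$
Indeed, let $W_m$ be the last expression in (28) with both sums stopped at $m$. Then
$$W_m=K_m+(W_{m-1}-K_m)+(B_m-K_m).$$
By Lemmas 1 and 4, the two differences are bounded, with their derivatives, by $C\min(1,e^{-\nu(x-x_{m-1})})$ and $C\min(1,e^{-\nu(x_{m+1}-x)})$ respectively. Applying (5) and summing over $m$ gives (29).

Let the edges move with the velocities (7). Since $(\partial_j+\partial_{j+1})B_j=-B_j'$, all terms containing $K_j'$ cancel. The residual in (3) is
$$\mathcal R_1:=G\cdot\partial W-\partial_x\mathcal N(W)=D\Delta_{\sin}-\sum_j\sigma_j(\omega_{j-1}\partial_j+\omega_{j+1}\partial_{j+1})r_j ,$$
and it also obeys the bound (29).

To remove it, solve (21) with $h=-\int_x^\infty\mathcal R_1$ and $h_j=0$. Lemma 3, applied to this system and to its derivatives in the edges, gives
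$$\|Z\|_{\mathcal Y}+\|\partial_jZ\|_{\mathcal Y}+|g|\le C\mu .$$
Set $V=W+Z$ and $\widetilde G=G+g$. By construction, the new residual $\mathcal R=\widetilde G\cdot\partial V-\partial_x\mathcal N(V)$ is
$$\mathcal R=g\cdot\partial(W-S)+\widetilde G\cdot\partial Z+D\big[\sin(W+Z)-\sin W-Z\cos S\big].$$
Since $\widetilde G$, $W-S$ and $\partial(W-S)$ are $O(\epsilon)$,
$$\|\mathcal R\|_{\mathcal Y}\le C\epsilon\mu . \tag{30}$$

### B. The wake

To the left of $x_1$, the coefficients and the data in (21) approach constants exponentially. Hence there is a constant $\rho=O(\mu)$ such that
$$(c-\cos\alpha\,\chi*)(Z-\rho)=O\big(\min(1,e^{\nu(x-x_1)})\big).$$
Inverting this operator in the mirror image of $\mathcal Y$ gives the same bound for $Z-\rho$. Thus
$$V=-\alpha+\rho+O(\epsilon^2\mu)\qquad\text{for }x\le X+2. \tag{31}$$

The height $\rho$ of this shelf is fixed by the energy balance. We have $\sin V\,\partial_x\mathcal N(V)=\partial_xJ$, where
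$$J(x)=cE(V)-\int_{x-1}^x\big[\sin V(y)\sin V(y+1)-\sin^2\alpha\big]dy .$$
Here $J(+\infty)=0$, while (31) gives $J(X)=-(c-c_0)\rho\sin\alpha+O(\epsilon\mu)$. Multiply the definition of $\mathcal R$ by $\sin V$ and integrate over $x>X$. By (30),
$$(c-c_0)\rho\sin\alpha=\int_X^\infty\widetilde G\cdot\partial E(V)\,dx+O(\epsilon\mu|X|).$$
Within the same error we may replace $V$ by $W$, apply (29) with $\phi=E$, extend the integrals to the whole line, and replace $\widetilde G$ by $G$. This leaves
$$(c-c_0)\rho\sin\alpha=\sum_j\mathcal E'(d_j)(\omega_{j-1}-\omega_{j+1})+O_*(\epsilon^{2.6}).$$
Now insert (23). The unspecified constant drops out, because $\sum_j\omega_j(\omega_{j-1}-\omega_{j+1})=0$. We obtain
$$\rho=C_\alpha\sum_{j=1}^{2N-2}\omega_j\omega_{j+1}\log\frac{\omega_j}{\omega_{j+1}}+O_*(\epsilon^{2+\eta}). \tag{32}$$
In particular, $\rho=O_*(\epsilon^2)$.

### C. The remainder

We now fix the weight. Let $c_1=(c+c_0)/2$, and choose $\nu_1>0$ with $e^{\nu_1}c_0<c_1$. Take $0<a<\min(1,\nu,\nu_1/2)$ so small that
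$$e^{2a|X|}\le C\epsilon^{-0.1}e^{0.1\gamma|\tau|}.$$
By (30), $\|\mathcal R\|\le C\Lambda(t)$, where $\Lambda=\epsilon\mu e^{a|X|}$. The logarithmic derivative of $\Lambda$ is $O(\epsilon)$. In this subsection, $o(1)$ tends to zero with $\epsilon$, uniformly in time.

The norms of $\partial_jr_j$, $\partial_jr_{j-1}$ and $\partial_jZ$ are at most $Ce^{-\kappa d_j+ax_{j+1}}$, $Ce^{-\kappa d_{j-1}+ax_j}$ and $C\mu e^{a|X|}$ respectively. Therefore
$$\|\partial_jV+\sigma_jU_j'\|=o(1)\,e^{ax_j}. \tag{33}$$

Let $\zeta$ be smooth, positive on $(-1,1)$ and zero elsewhere, and put $\zeta_j=\zeta(n-ct-x_j)$. We decompose a solution of (1) as
$$u_n(t)=V(n-ct;x_1,\dots,x_{2N})+v_n,\qquad\langle\zeta_j,v\rangle=0\ \text{ for all }j, \tag{34}$$
where $\langle\cdot,\cdot\rangle$ is the unweighted sum. The matrix $\langle\zeta_j,\partial_iV\rangle$ is a uniformly invertible diagonal matrix plus $o(1)$. By (33), the same holds after its entries are multiplied by $e^{a(x_j-x_i)}$. The implicit function theorem therefore continues (34) as long as (26) holds and $\|v\|_\infty\le\delta_0$, where $\delta_0$ is a small constant chosen below. We call such a time interval *admissible*.

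With $m_j=\dot x_j-\widetilde G_j$, the remainder obeys
$$\dot v=-D(Qv)-\mathcal R-\sum_jm_j\partial_jV,\qquad|Q-\cos S|\le\delta_0+C\epsilon . \tag{35}$$
Differentiating the constraints gives
$$\sum_im_i\langle\zeta_j,\partial_iV\rangle+m_j\langle\zeta_j',v\rangle=-\langle\zeta_j,D(Qv)+\mathcal R\rangle-(c+\widetilde G_j)\langle\zeta_j',v\rangle .$$
Solving this system with and without weights, we find
$$e^{ax_j}|m_j|\le C(\|v\|+\Lambda),\qquad|\dot x_j|\le C(\delta_0+\epsilon). \tag{36}$$
In particular, $\frac{d}{dt}\|v\|\le C(\|v\|+\Lambda)$.

**Lemma 5.** *There are $T$ and $\delta_0$ such that, for small $\epsilon$ and any admissible interval $[t_0,t_0+T]$,*
$$\|v(t_0+T)\|\le\tfrac12\|v(t_0)\|+C\Lambda(t_0). \tag{37}$$

*Proof.* Freeze the edges at time $t_0$ and mark frozen quantities by a bar. Let $d$ be the smallest gap. Let $[v]$ be the distance from $v$ to the span of the $\bar U_j'$. If $T\delta_0$ and $T\epsilon$ are small, the constraints in (34) give $\|v\|\le C_0[v]$ throughout the interval, with $C_0$ independent of $T$.

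Let $\Pi$ be the propagator of $\dot v=-D(v\cos\bar S)$. Cut $v(t_0)$ at the midpoints between the edges, and evolve the $j$th piece by the equation linearized at the single kink $\bar U_j$. Within distance $d/4$ of the $j$th interval, the two coefficients differ by $O(e^{-\kappa d/4})$. Beyond that distance, the evolved piece has norm at most $C_Te^{-d/4}\|v(t_0)\|$. This is because the generator remains bounded when conjugated by the exponential of a 1-Lipschitz function. Duhamel's formula and Lemma 2 thus give
$$[\Pi(t_0+T,t_0)v(t_0)]\le\big(Ce^{-\gamma_0T}+C_T\,o(1)\big)\|v(t_0)\| .$$

By (33) and (36), Eq. (35) has the form
$$\dot v=-D(v\cos\bar S)+\sum_jm_j\sigma_j\bar U_j'+h,\qquad\|h\|\le C_T\big(\delta_0+o(1)\big)\|v\|+C_T\Lambda .$$
Each $\bar U_j'$ solves the frozen equation up to an error of norm $o(1)e^{a\bar x_j}$. The terms with $m_j$ are therefore propagated into the span, up to $C_T\,o(1)\sup(\|v\|+\Lambda)$. Duhamel's formula and Gronwall's inequality yield
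$$\|v(t_0+T)\|\le C_0\big(Ce^{-\gamma_0T}+C_T\delta_0+C_T\,o(1)\big)\|v(t_0)\|+C_T\Lambda(t_0).$$
Choose first $T$, then $\delta_0$, then $\epsilon$. ∎

### D. Evolution of an incoming train

Let $\theta$ satisfy (13). As $\tau\to-\infty$, both $r_{2k}$ and $Z$ vanish uniformly. Hence some interval $(-\infty,t_*)$ is admissible, and
$$\|v\|_\infty\to0,\qquad p_k\to\log s_k,\qquad z_k+s_k\tau\to b_k .$$
Take $t_*$ maximal. We show in four steps that $t_*=\infty$.

*1) A crude bound in the remote past.* Fix a very negative $t_0$ and $R\ge0$. For $t\le t_0$, apply (4) with
$$\Psi(x)=(1+e^{-\nu_1x})^{-1},\qquad\ell(t)=\lambda_Nt_0+R+c_1(t-t_0).$$
Since $|\Psi''|\le\nu_1\Psi'$, the right side of (4) is at most
$$\sum\Psi'_n\big[e^{\nu_1}f(\theta_n)^2-c_1F(\theta_n)\big].$$
We have $f^2/F\to c_0$ as $\theta\to0$. By (13), the bracket is therefore nonpositive for $n\ge\lambda_Nt+C_\theta$, where $C_\theta$ may depend on the solution. The other sites contribute at most $C_\theta e^{-\nu_1[R+(\lambda_N-c_1)(t_0-t)]}$.

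By (13), the weighted energy vanishes as $t\to-\infty$. Also $F(\theta)\ge\theta^2/C$ on the range of the solution. Integrating in time gives
$$\sum_{n\ge\lambda_Nt_0+R}\theta_n(t_0)^2\le C_\theta e^{-\nu_1R}.$$
Since $2a<\nu_1$, it follows that $\|v(t_0)\|\le C_\theta e^{C\epsilon|t_0|}$.

*2) The remainder near the train.* Apply (37) on the intervals ending at $t,\,t-T,\,t-2T,\dots$. By step 1, $2^{-i}\|v(t-iT)\|\to0$. Since $\Lambda$ varies slowly, we get $\|v(t)\|\le C\Lambda(t)$ for $t<t_*$, with $C$ independent of the solution. By (36) and the choice of $a$,
$$|m_j|+\|v\|_{\ell^2(n-ct\ge X-2)}=O_*(\epsilon^{2.6}). \tag{38}$$

*3) The field behind the train.* Now take $\Psi=1$ on $x\le0$, $\Psi=1-x$ on $[0,1]$, and $\Psi=0$ on $x\ge1$. Let $\ell=ct+X$ and $\mathcal W=\sum\Psi_nF(\theta_n)$. Only sites with $|n-\ell|\le2$ enter the right side of (4). At these sites, (31) and (38) give
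$$\theta_n=\rho+O_*(\epsilon^{2.6}). \tag{39}$$
For almost every $t$ we have $\sum\Psi'_n=\sum(\Psi_{n+1}-\Psi_n)=-1$. Also $\dot X=O(\epsilon)$. Therefore
$$\dot{\mathcal W}=\tfrac12(c-c_0)\rho^2\cos\alpha+O_*(\epsilon^{4.6}). \tag{40}$$
By (13), $\mathcal W(-\infty)=0$, and so $\mathcal W\le C\epsilon^3\min(1,e^{\eta\tau})$.

Where $\Psi_n\ne0$ we have $|\theta_n|\le2\delta_0$, so $F(\theta_n)\ge\theta_n^2/C$. Hence $|\theta_n|\le C\epsilon^{3/2}$ for $n\le\ell$. Together with (31) and (38), this gives
$$\|v\|_\infty\le C\epsilon^{3/2}<\delta_0/2 .$$

*4) The edges.* We have $\dot x_j=G_j+O_*(\epsilon^{1.7})$. By (22) and (27), $(z,p)$ solves (9) up to $O_*(\epsilon^\eta)$. Here the term $-e^{p_k}$ carries no error, by the definition of $p_k$.

Put $\tilde z_k=z_k+\tau e^{p_k}$. Apart from the error, every term in the equations for $(\tilde z,p)$ contains a decaying factor $A_{2k-2}$ or $A_{2k}$. Let
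$$\Xi=|p-p^0|+|\tilde z-\tilde z^0|,\qquad\text{so that}\quad|z-z^0|\le C(1+|\tau|)\,\Xi .$$
The mean value theorem in the region (26) gives $|\Xi'|\le Ce^{-\eta|\tau|}(\Xi+\epsilon^\eta)$. Since $p$ converges exponentially at $-\infty$, we have $\Xi(-\infty)=0$. Thus
$$\Xi\le C\epsilon^\eta\min(1,e^{\eta\tau}). \tag{41}$$

Steps 3 and 4 improve both admissibility conditions strictly, so $t_*=\infty$. This proves part 1 of the theorem.

### E. The outgoing state

By step 4, $p$ and $\tilde z$ converge exponentially as $\tau\to+\infty$. By (41), their limits $p^+$ and $\tilde z^+$ are within $O(\epsilon^\eta)$ of the values in (10). Define
$$\lambda_k^+=c-\epsilon e^{p^+_{k'}},\qquad\kappa y_k^+=\tilde z^+_{k'}+(2k'-\tfrac12)L .$$
Since $k'-k=\sum_{i\ne k}\operatorname{sgn}(i-k)$, formula (14) follows from (10). On $n\ge ct+X$, the solution differs from the sum of the $N$ flatons with edges $x_j(t)$ by $Z+v-\sum r_{2k}$. This tends to zero in $\ell^2$ there, which proves part 2.

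By (27) and (41), formula (32) becomes
$$\rho=\epsilon^2C_\alpha\Phi(\tau)+O_*(\epsilon^{2+\eta}).$$
With (39), this proves part 3.

The tails of the flatons behind $ct+X$ vanish as $t\to+\infty$. Hence $\|\theta^{\rm rad}\|_{\ell^2}^2-\sum\Psi_n\theta_n^2\to0$. At the sites in this sum,
$$F(\theta_n)=\tfrac12\theta_n^2\cos\alpha\,\big(1+O(\epsilon^{3/2})\big).$$
Integrating (40), with $dt=d\tau/(\kappa\epsilon)$, we find for large $t$
$$\|\theta^{\rm rad}\|_{\ell^2}^2=(c-c_0)\int_{-\infty}^\infty\rho^2\,dt+O(\epsilon^{3+\eta})=\mathcal K\epsilon^3+O(\epsilon^{3+\eta}).$$
This is part 4.

### F. Existence of the incoming train

At time $t=-m$, place the edges at $(z,p)=(z^0,p^0)$. Take the data $u=V$ for $n-ct\ge X/a$, and $u=W$ at the other sites. Then $\theta\in\ell^2$, and the constraints in (34) hold. Moreover,
$$\|v\|_\infty\le C\mu,\qquad\|v\|\le C\mu e^{X}\le C\Lambda,\qquad\mathcal W\le C\mu^2|X|=O_*(\epsilon^3),\qquad\Xi=0 .$$
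Steps 2–4 therefore apply on $[-m,\infty)$, with constants independent of $m$. They show that, for $-m\le t\le0$, the norm in (13) is at most $Ce^{\eta\tau}$.

Since $|\dot\theta_n|\le2$, a subsequence converges as $m\to\infty$ at every site, locally uniformly in time. The limit solves (1). By Fatou's lemma it obeys the same bound, and hence (13). This completes the proof of the theorem. ∎

## VI. Summary

We have shown that wide flatons of any height $2\alpha<\pi$ survive their collisions and emerge with the shifts (14). Their edges follow an integrable system even when the Gardner approximation no longer applies. The energy stored between the edges, however, contains the term $\sum A_j\log A_j$, which that system does not conserve. Its variation is radiated as the wake (15), so no train covered by the theorem re-emerges as a pure train of flatons.

The wake is very faint. For flatons of width $d$ its height is of order $e^{-2\kappa d}$. In addition, the factor $1-\cos^2\alpha\cosh\kappa$ in (11) equals $\alpha^4/5+O(\alpha^6)$, because its term of order $\alpha^2$, which corresponds to the Gardner equation, cancels. Both facts are consistent with the clean interactions reported in Ref. [1].

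Formula (25) also admits an independent check. If the sine is replaced by another odd flux $\phi$, the same algebra makes $\mathcal E_1$ proportional to $\phi'(\alpha)^2(\cosh\kappa-1)+\phi(\alpha)\phi''(\alpha)$. For $\phi=\tanh$, which gives the integrable modified Volterra lattice, one has $\kappa=2\alpha$ and this expression vanishes identically.

Our estimates are not uniform as $\alpha\to0$ or $\alpha\to\pi/2$. They do not cover the kovatons at $\alpha=\pi/2$, or collisions between a flaton and a narrow soliton.
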